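\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\In}{\mathrm{In}}

\title{Sparse Equilibria, Uniqueness and Complexity\\ in the Multiplayer General Lotto Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the General Lotto game with $n$ players, $m$ battlefields, and arbitrary positive budgets and valuations.
Liu, Ni, Shen, Wang and Zhang proved that this game has a Nash equilibrium.
We show that it has one in which at most $\min\{nm,\,n+2m-1\}$ player--battlefield pairs carry a nonzero bid.
This number is optimal for every $n$ and $m$, and for almost all valuations no equilibrium exceeds it.
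On a single battlefield, we prove that the equilibrium is unique for every budget vector; this was known when the two largest budgets are equal.
We then turn to computation.
For any fixed number of players, an exact equilibrium can be found in polynomial time.
In general, finding an $n^{-\gamma}$-approximate equilibrium is PPAD-complete for every constant $\gamma>0$.
Under the PCP-for-PPAD conjecture, the same holds for a constant error.
\end{abstract}

\section{Introduction}
In the Colonel Blotto game (CB game), which goes back to \citet{borel}, competitors divide limited budgets among several battlefields, and each battlefield goes to whoever commits the most to it.
The General Lotto game (GL game) asks only that each budget be respected on average.
This relaxation suits recurring contests, in which a participant can overspend today and save tomorrow.
For two players it was solved by \citet{kr}.

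\citet{liu} extended the model to any number of players with different budgets and valuations.
Their main theorem states that a Nash equilibrium exists.
They also obtained a partial uniqueness theorem and a bound on participation.
Three questions remain, each with its own difficulty:
\begin{enumerate}
\item How many battlefields must the players contest?
Under a nondegeneracy condition on the valuations, the known bound on the average number per player is $1+m\sqrt{3/n}$.
Nothing is known for degenerate valuations, where an equilibrium can have every player active everywhere.
\item Is the equilibrium on a single battlefield always unique?
This is known when the two largest budgets are equal, in which case the equilibrium equations can be solved by backward substitution.
When one player is strictly richest, the equations are coupled and that method does not apply.
\item Can an equilibrium be found efficiently?
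The existence proof passes to a limit of fixed points and gives no algorithm.
\end{enumerate}

\subsection{Our Contribution}
We answer all three questions in the model of \citet{liu}.
Call a pair consisting of a player and a battlefield \emph{active} if the player makes a positive bid there with positive probability.
\begin{itemize}
\item We strengthen the existence theorem.
Every GL game has an equilibrium with at most $\min\{nm,n+2m-1\}$ active pairs, so all but at most $2m-1$ players contest exactly one battlefield.
For almost all valuations this is true of every equilibrium.
For every $n$ and $m$, there is a game in which every equilibrium attains the bound (Theorem~\ref{thm:sparse}).
\item For a single battlefield, we prove uniqueness for all budgets.
The equilibrium is given by explicit formulas in terms of the root of one strictly increasing function (Theorem~\ref{thm:unique}).
\item For multiple battlefields, we find the exact maximum number of active pairs under the nondegeneracy condition of \citet{liu}, which is weaker than the genericity used in Theorem~\ref{thm:sparse}.
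The answer is expressed by a Zarankiewicz number (Theorem~\ref{thm:zar}).
\item We compute an exact equilibrium in polynomial time when $n$ is fixed (Theorem~\ref{thm:fixed}).
When $n$ is part of the input, approximating an equilibrium is PPAD-complete (Theorem~\ref{thm:ppad}).
\end{itemize}
The only conditional statement is hardness for a constant error, which assumes the PCP-for-PPAD conjecture.

\subsection{Related Work}
The use of Lagrange multipliers to turn each battlefield into an all-pay auction is standard \citep{roberson,kr}.
We rely on the classification of all-pay equilibria by \citet{bkv}.
Multiplayer games with equal budgets were studied by \citet{wc} and \citet{bej}.
\citet{dfp} considered the closely related all-pay auction with budget constraints and fair insurance, and showed existence for several bidders and prizes.
The observation that generic values force a graph of ties to be a forest is familiar from Fisher markets; see, for example, \citet{orlin}.

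On the computational side, \citet{bg1} proved that finding a $(c/n)$-approximate equilibrium of a \emph{discrete} multiplayer CB game is PPAD-hard for some $c>0$.
Further complexity results for CB games appear in \citet{pk} and \citet{bg3}, and \citet{bg2} gave an approximation scheme for the continuous two-player CB game with common values.
The reduction of \citet{bg1} relies on indivisible resources and on ties, neither of which occurs in a GL equilibrium.
To our knowledge, the complexity of the multiplayer GL game has not been determined before.

Our reduction starts from the \textsc{Pure-Circuit} problem and uses threshold gadgets like those of \citet{dfhm}.
The idea of storing a signal in a budget multiplier is borrowed from the hardness of pacing equilibria \citep{ckk}.
The PCP-for-PPAD conjecture is due to \citet{bpr}, and a proof has been announced by \citet{openai}.
We have not checked that proof, so we keep the conjecture as an explicit hypothesis.

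\section{Preliminaries}\label{sec:prelim}
There are $n\ge2$ players and $m\ge1$ battlefields.
Player $i$ has a budget $B_i>0$ and a value $v_{ij}>0$ for battlefield $j$.
Put $V_i=\sum_jv_{ij}$.
A strategy of player $i$ is a tuple $(F_{ij})_{j\in[m]}$ of distribution functions on $[0,\infty)$ whose means $e_{ij}$ satisfy $\sum_je_{ij}\le B_i$.
Bids $X_{ij}\sim F_{ij}$ are drawn independently.
The highest bid wins each battlefield, and ties are broken uniformly at random.

Let $W_{ij}(x)$ be the probability that player $i$ wins battlefield $j$ with the bid $x$, and let $P_{ij}=\mathbb E\,W_{ij}(X_{ij})$.
Her utility is $U_i=\sum_jv_{ij}P_{ij}$.
A profile $F$ is an \emph{$\eps$-equilibrium} if no player $i$ can gain more than $\eps V_i$ by changing her strategy.
A Nash equilibrium is a $0$-equilibrium.
The pair $(i,j)$ is active if $e_{ij}>0$, and the \emph{size} of $F$ is its number of active pairs.

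Given a number $a_i\ge0$, define the \emph{regret} of player $i$ on battlefield $j$ by
\[
R_{ij}=\sup_{x\ge0}\{v_{ij}W_{ij}(x)-a_ix\}-(v_{ij}P_{ij}-a_ie_{ij})\ \ge\ 0 .
\]
The first lemma is an approximate version of the usual Lagrangian condition.

\begin{lemma}\label{lem:mult}
A profile is an $\eps$-equilibrium if and only if there are \emph{multipliers} $a_i\ge0$ such that
\begin{equation}\label{eq:mult}
\sum_jR_{ij}+a_i\Big(B_i-\sum_je_{ij}\Big)\le\eps V_i\qquad\text{for all }i.
\end{equation}
Any such multipliers satisfy $a_iB_i\le U_i+\eps V_i$, and they are positive if $\eps=0$.
\end{lemma}

In an \emph{all-pay auction} with values $w_i>0$, player $i$ maximizes $w_i\Pr[i\text{ wins}]$ minus her expected bid.
By Lemma~\ref{lem:mult}, a profile is a Nash equilibrium exactly when all budgets are exhausted and, for some $a_1,\dots,a_n>0$, each battlefield $j$ carries an equilibrium of the all-pay auction with values
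\[
w_{ij}=v_{ij}/a_i .
\]
These equilibria are known. We drop the index $j$ to describe them.

\begin{lemma}[\citealp{bkv}]\label{lem:bkv}
Let $L$ be the second largest of $w_1,\dots,w_n$, counted with multiplicity.
The equilibria of the all-pay auction are exactly the profiles of the following \emph{standard form}.
Choose a \emph{leader} $\ell$ of largest value, and numbers $p_i\in[0,1]$ for $i\ne\ell$ such that $p_i=1$ whenever $w_i<L$, and
\[
\prod_{i\ne\ell}p_i=b:=1-L/w_\ell .
\]
Put $p=\min_{i\ne\ell}p_i$, $H(t)=\prod_{i\ne\ell}\max\{t,p_i\}$ and $x(t)=w_\ell(H(t)-b)$.
Then $x$ is an increasing bijection from $[p,1]$ to $[0,L]$, and for $p<t\le1$,
\[
F_i(x(t))=\max\{t,p_i\}\quad(i\ne\ell),\qquad F_\ell(x(t))=\frac{t\,x(t)}{L\,H(t)} .
\]
\end{lemma}

A standard form is determined by $\ell$, $L$ and the $p_i$, and deleting its inactive players leaves a standard form.
We will use the following facts about its means.

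\begin{lemma}\label{lem:means}
In a standard form:
\begin{enumerate}[(a)]
\item $e_i=\int_{p_i}^1x(t)\,dt$ for $i\ne\ell$. At least two players are active, and each active player other than $\ell$ has value $L$.
\item $e_\ell\ge\max_{i\ne\ell}e_i$, with equality if and only if $b=0$.
\item $\sum_ie_i\ge L/2$, and $e_\ell=L-\frac{w_\ell}{L}\sum_{i\ne\ell}e_i$.
\item If there are only two players $i$ and $i'$, then $e_i=\min\{w_{i'}/2,\ w_i^2/(2w_{i'})\}\le w_i/2$.
\end{enumerate}
\end{lemma}

The proofs for this section are in Appendix~\ref{app:prelim}.

\section{Existence of a Sparse Nash Equilibrium}\label{sec:exist}
Call the valuations \emph{generic} if
\begin{equation}\label{eq:generic}
\prod_{s=1}^rv_{i_sj_s}\ne\prod_{s=1}^rv_{i_{s+1}j_s}\qquad(i_{r+1}=i_1)
\end{equation}
for all $r\ge2$, all distinct players $i_1,\dots,i_r$ and all distinct battlefields $j_1,\dots,j_r$.
This excludes a set of measure zero.

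\begin{theorem}\label{thm:sparse}
Let $N(n,m)=\min\{nm,\ n+2m-1\}$.
\begin{enumerate}
\item Every GL game has a Nash equilibrium of size at most $N(n,m)$.
\item If the valuations are generic, every Nash equilibrium has size at most $N(n,m)$.
\item For every $n\ge2$ and $m\ge1$, there is a game with generic valuations in which every Nash equilibrium has size exactly $N(n,m)$.
\end{enumerate}
\end{theorem}

The proof has four steps:
\begin{itemize}
\item Construct approximate equilibria on a finite grid of bids.
\item Show that limits of approximate equilibria are exact equilibria of no larger size.
\item Bound the size for generic valuations, and reach all valuations by a limit.
\item Find a game with three players and two battlefields in which all six pairs must be active, and enlarge it.
\end{itemize}

\begin{lemma}\label{lem:grid}
For every $\eps>0$, every GL game has a finitely supported $\eps$-equilibrium.
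For rational data and $1/\eps$ polynomially bounded, the problem of finding one is in PPAD.
\end{lemma}

The next lemma concerns one battlefield.
It allows outsiders with vanishing bids, which we will need in Section~\ref{sec:comp}.

\begin{lemma}\label{lem:limit}
Consider a sequence of games, profiles and multipliers, indexed by $k$, with a distinguished battlefield and a fixed set $S$ of at least two players.
Suppose that on this battlefield the total mean bid of the players outside $S$ tends to $0$, and that for $i\in S$,
\[
v_i^k\to v_i>0,\quad a_i^k\to a_i,\quad e_i^k\to\bar e_i,\quad P_i^k\to\pi_i,\quad R_i^k\to0,\quad F_i^k\to F_i\text{ weakly},
\]
where all limits are finite.
Then in the profile $(F_i)_{i\in S}$, every $i\in S$ has zero regret with respect to $v_i$ and $a_i$, and her mean satisfies $e_i\le\bar e_i$ and $a_ie_i=a_i\bar e_i$.
\end{lemma}

\begin{lemma}\label{lem:closed}
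Let $F^k$ be an $\eps_k$-equilibrium of a fixed game, with multipliers $a^k$, where $\eps_k\to0$.
Along a subsequence, $F^k$ converges weakly to a Nash equilibrium $F$, and $a^k$ converges to multipliers of $F$.
A pair that is active in $F$ is active in all but finitely many members of the subsequence.
\end{lemma}

Given an equilibrium and its multipliers, let $L_j$ be the second largest of $w_{1j},\dots,w_{nj}$.
The \emph{tie graph} $T$ is the bipartite graph that joins player $i$ to battlefield $j$ when $w_{ij}=L_j$.

\begin{lemma}\label{lem:tie}
The size of an equilibrium is at most $|T|+m$, where $|T|$ is the number of edges.
Every cycle of $T$ violates the corresponding instance of \eqref{eq:generic}.
\end{lemma}

For generic valuations $T$ is therefore a forest, which gives the bound $(n+m-1)+m$.
Appendix~\ref{app:exist} contains the proofs of these lemmas and of Theorem~\ref{thm:sparse}.

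\paragraph{Remark on the proof approach.}
Like \citet{liu}, we discretize and pass to a limit.
They establish continuity of the limit and uniform convergence, whereas weak convergence is enough for us.
In the spirit of \citet{sz}, we let the limit assign ties in an unknown way.
Each player can secure all of her ties by bidding slightly more, and the winning probabilities add up to one, so ties cannot occur.
This argument applies to any sequence of approximate equilibria, which is what lets us perturb the valuations.

\section{Nash Equilibrium of a Single Battlefield}\label{sec:single}
In this section $m=1$ and $B_1\ge B_2\ge\dots\ge B_n$.
An equilibrium is a standard form with $e_i=B_i$ for all $i$.
We show that the budgets determine it.

\subsection{Reduction to One Equation}
For $0\le s\le B_2$, put
\[
\kappa(s)=\#\{i\ge2:\ B_2-B_i<s\},\qquad K(s)=\int_0^s\kappa(\sigma)\,d\sigma .
\]
Set $B_{n+1}=0$.
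For $c>0$, define $c=\theta_2\le\theta_3\le\dots\le\theta_n<\theta_{n+1}$ successively by
\begin{equation}\label{eq:rec}
\int_{\theta_i}^{\theta_{i+1}}\Big(\frac{\theta^{\,i-1}}{\theta_2\cdots\theta_i}-1\Big)d\theta=B_i-B_{i+1},\qquad i=2,\dots,n .
\end{equation}
The integrand is nonnegative and strictly increasing for $\theta\ge\theta_i$, so each step has exactly one solution $\theta_{i+1}\ge\theta_i$.
Write
\[
u=\theta_{n+1},\qquad Y(\theta)=\prod_{i=2}^n\max\{1,\theta/\theta_i\}-1,\qquad
\Phi(c)=\sum_{i=2}^n\Big(u-\theta_i-\frac{B_i}{Y(u)}\Big).
\]
The function $\Phi$ depends on $B_2,\dots,B_n$, but not on $B_1$.

\begin{lemma}\label{lem:reduce}
Every Nash equilibrium is a standard form with leader $1$, and the following hold.
\begin{enumerate}
\item If $B_1=B_2$, then $L=\sum_iB_i$ and $p_i=\exp\big(-\int_{B_2-B_i}^{B_2}\frac{ds}{s+K(s)}\big)$, where $\exp(-\infty)=0$.
\item If $B_1>B_2$, then $L=uY(u)$ and $p_i=\theta_i/u$ for some $c>0$ with $\Phi(c)=B_1-B_2$.
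\end{enumerate}
\end{lemma}

\subsection{Uniqueness for All Budgets}
The first case of Lemma~\ref{lem:reduce} recovers Theorem~3 of \citet{liu}.
The second case requires the following lemma.
Its proof uses cumulative spending as the independent variable, so that the points where players enter no longer move with $c$.

\begin{lemma}\label{lem:mono}
The function $\Phi$ is positive and strictly increasing on $(0,\infty)$.
\end{lemma}

\begin{theorem}\label{thm:unique}
For all positive budgets, the GL game with a single battlefield has exactly one Nash equilibrium, namely the one described in Lemma~\ref{lem:reduce}.
Moreover, $\Phi$ is an increasing bijection of $(0,\infty)$ onto itself.
\end{theorem}

The proofs are in Appendix~\ref{app:single}.
The root $c$ can be located by bisection.
For the budgets $(5,4,2)$ one finds $c\approx0.313$ and $L\approx11.92$, in agreement with the numerical example of \citet{liu}.

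With several battlefields, uniqueness can fail already for two players \citep{kr}.
However, the active players on battlefield $j$ play an equilibrium of the one-battlefield game with budgets $e_{ij}$.
Theorem~\ref{thm:unique} therefore has the following consequence.

\begin{corollary}
A Nash equilibrium of any GL game is determined by its matrix of means $(e_{ij})$.
In particular, some equilibrium is specified by its active pairs and at most $n+2m-1$ positive numbers.
\end{corollary}

\section{Participation with Multiple Battlefields}\label{sec:multi}
Let $d_i$ be the number of battlefields on which player $i$ is active.
For generic valuations, Theorem~\ref{thm:sparse} gives $\frac1n\sum_id_i\le1+\frac{2m-1}{n}$.
Theorem~5 of \citet{liu} gives $\frac1n\sum_id_i<1+m\sqrt{3/n}$, but assumes only the case $r=2$ of \eqref{eq:generic}:
\begin{equation}\label{eq:weak}
v_{ij}v_{i'j'}\ne v_{i'j}v_{ij'}\qquad\text{for all }i\ne i',\ j\ne j'.
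\end{equation}
We now find the best bound under this weaker condition.
Let $Z(n,m)$ be the largest number of edges in a bipartite graph with parts of sizes $n$ and $m$ and no cycle of length four.

\begin{theorem}\label{thm:zar}
Among all games satisfying \eqref{eq:weak}, the largest size of a Nash equilibrium is exactly
\[
\min\{nm,\ Z(n,m)+m\}.
\]
In particular, every equilibrium of such a game satisfies $\frac1n\sum_id_i\le1+\frac{m(m+1)}{2n}$.
\end{theorem}
\begin{proof}
The upper bound follows from Lemma~\ref{lem:tie}.
In a graph without $4$-cycles, two battlefields share at most one player.
Hence $\sum_i(\deg i-1)\le\sum_i\binom{\deg i}{2}\le\binom m2$, so $Z(n,m)\le n+\binom m2$.
This gives the last assertion.

If $n=2$ or $m=1$, every equilibrium has size $nm$, because each player is active somewhere and each battlefield has two active players.
So let $n\ge3$ and $m\ge2$.
An extremal graph has no isolated vertex, since a pendant edge creates no cycle.
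We may also assume that no battlefield is adjacent to all players.
Indeed, if one is, all other battlefields have degree one and $Z(n,m)=n+m-1$.
We then use instead the tree that joins battlefield $1$ to players $1,\dots,n-1$, battlefield $2$ to players $n-1$ and $n$, and every other battlefield to player $1$.

For each $j$, choose a player $\ell_j$ not adjacent to $j$.
Set $v_{ij}=1$ on the edges, take $v_{\ell_jj}\in(1,2)$, and take all other values in $(0,1)$.
Every $2\times2$ submatrix contains a freely chosen entry, so almost every choice satisfies \eqref{eq:weak}.
On battlefield $j$, use the standard form with $w_{ij}=v_{ij}$, leader $\ell_j$, and $p_i=b^{1/\deg j}<1$ for the neighbors $i$ of $j$.
Let $B_i>0$ be the resulting total mean bid of player $i$.
By Lemma~\ref{lem:mult} with all $a_i=1$, this is an equilibrium, and its size is $Z(n,m)+m$.
\end{proof}

\section{Computation of Nash Equilibrium}\label{sec:comp}
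In this section, budgets and valuations are rational numbers written in binary.

\subsection{A Fixed Number of Players}
The forest structure leaves at most $n-1$ battlefields that are not simple two-player contests.
This makes an exact algorithm possible.

\begin{theorem}\label{thm:fixed}
For every fixed $n$, an exact Nash equilibrium can be computed in polynomial time.
The output consists of the standard form of each battlefield, with real algebraic parameters.
\end{theorem}

\subsection{An Unbounded Number of Players}
Here the required output is a finitely supported profile with rational bids and probabilities.

\begin{theorem}\label{thm:ppad}
For every constant $\gamma>0$, finding an $n^{-\gamma}$-equilibrium of a GL game is PPAD-complete.
If the PCP-for-PPAD conjecture holds, there is a constant $\eps>0$ for which finding an $\eps$-equilibrium is PPAD-complete.
\end{theorem}

An instance of \textsc{Pure-Circuit} consists of variables and gates.
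The variables in a gate are distinct, and each variable is the output of exactly one gate and an input of exactly one gate.
An assignment with values in $\{0,1,\bot\}$ satisfies the gates as follows.
\begin{itemize}
\item A NOT gate (one input) or a NOR gate (two inputs) must output $1$ if all inputs are $0$, and $0$ if some input is $1$.
\item A PURIFY gate has one input and two outputs. At least one output must lie in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs must equal it.
\end{itemize}
Satisfying all gates is PPAD-hard \citep[Corollary~2.3]{dfhm}.
The PCP-for-PPAD conjecture is equivalent to the statement that, for some constant $\delta>0$, satisfying a $1-\delta$ fraction of the gates is PPAD-hard \citep[Theorem~2.2]{dfhm2}.
The choice of Boolean gates is immaterial, since each can be built from at most four NOT and NOR gates.

\paragraph{A threshold network.}
We first replace the circuit by a network.
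Each node $z$ has a set $\In(z)$ of inputs and a threshold $\tau_z\in\{5,7\}$.
Every variable is a node.
The output of a NOT or NOR gate has the inputs of that gate and threshold $5$.
For a PURIFY gate with input $y$ and outputs $z_1,z_2$, we add two auxiliary nodes $z_1',z_2'$ and set
\[
\In(z_1')=\In(z_2')=\{y\},\quad\tau_{z_1'}=5,\quad\tau_{z_2'}=7,\qquad\In(z_h)=\{z_h'\},\quad\tau_{z_h}=5\quad(h=1,2).
\]
All in-degrees and out-degrees are at most two.
Given positive signals $\alpha_z$, let $I_z=\sum_{y\in\In(z)}\alpha_y$.
Call $z$ \emph{correct} if
\[
I_z\ge\tau_z+1\ \Rightarrow\ \alpha_z\le2,\qquad\text{and}\qquad I_z\le\tau_z-1\ \Rightarrow\ \alpha_z\ge8 .
\]
Read a signal as $0$ if it is at most $2$, as $1$ if it is at least $8$, and as $\bot$ otherwise.
A gate whose output and auxiliary nodes are correct is then satisfied.
For NOT and NOR, and for PURIFY with input $0$ or $1$, this is immediate.
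For PURIFY with any input $y$, the first output is $1$ if $\alpha_y\ge6$, and the second output is $0$ if $\alpha_y\le6$.

\paragraph{The game.}
Let $M=10^6$.
Each node $z$ has three players $z$, $r_z$ and $r_z'$, with budgets $100+\tau_z$, $M$ and $M$.
Each battlefield has two \emph{owners}:
\begin{center}
\begin{tabular}{lll}
\toprule
Battlefield & Owners & Their values\\
\midrule
anchor of $z$ & $r_z,\ r_z'$ & $2M,\ 2M$\\
floor of $z$ & $z,\ r_z$ & $200,\ 200$\\
ceiling of $z$ & $z,\ r_z$ & $20,\ 2\cdot10^4$\\
wire from $y$ to $z$, for $y\in\In(z)$ & $y,\ z$ & $2,\ M$\\
\bottomrule
\end{tabular}
\end{center}
All other values equal $1/(nm)$.
The signal of node $z$ is $\alpha_z=1/a_z$.

The anchor fixes the multiplier of $r_z$ at $1$.
A wire from $y$ makes player $z$ spend $\alpha_y$, while it costs player $y$ almost nothing.
The floor and the ceiling absorb the rest of $z$'s budget, and this forces $\alpha_z$ to be small when $I_z$ is large and large when $I_z$ is small.

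In an approximate equilibrium, many players might each spend a little on one battlefield that they do not own, and together disrupt it.
Let the \emph{waste} $\omega_j$ be the total mean bid of non-owners on battlefield $j$.
The next two lemmas show that waste is small on average, and that a node works if there is little waste near it.
Distances are measured in the undirected network.

\begin{lemma}\label{lem:waste}
There is an absolute constant $C_0$ such that, whenever $1/n\le\eps\le10^{-11}$, every $\eps$-equilibrium of this game has only positive multipliers and satisfies $\sum_j\omega_j\le C_0\eps n$.
\end{lemma}

\begin{lemma}\label{lem:local}
There is an absolute constant $\eta\in(0,10^{-11}]$ with the following property.
Consider an $\eps$-equilibrium with $1/n\le\eps\le\eta$, any multipliers for it, and a node $z$.
If $\omega_j\le\eta$ for every battlefield $j$ owned by a player of a node within distance two of $z$, then $z$ is correct.
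\end{lemma}

It follows that only an $O(\eps)$ fraction of the gates can fail.
The proofs for this section are in Appendix~\ref{app:comp}.

\section{Conclusion}
Every multiplayer GL game has an equilibrium with at most $\min\{nm,n+2m-1\}$ active pairs, and this bound cannot be improved for any $n$ and $m$.
A single battlefield always has a unique equilibrium.
Equilibria can be computed exactly for a fixed number of players, and approximating them is PPAD-complete in general.
We have not determined the complexity when $m\ge2$ is fixed and $n$ grows, and we have not tried to optimize the constant error in Theorem~\ref{thm:ppad}.

\newpage
\appendix
\section{Proofs for Section \ref{sec:prelim}}\label{app:prelim}
\subsection{Proof of Lemma \ref{lem:mult}}
\begin{proof}
Let $\sigma_{ij}=\sup_x\{v_{ij}W_{ij}(x)-a_ix\}\ge0$.
Inequality \eqref{eq:mult} is equivalent to
\begin{equation}\label{eq:dual}
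\sum_j\sigma_{ij}+a_iB_i\le U_i+\eps V_i .
\end{equation}
The left side bounds the utility of every feasible deviation, so \eqref{eq:mult} is sufficient.
It also gives $a_iB_i\le U_i+\eps V_i$.

Conversely, fix the opponents, and let $f(\beta)$ be the supremum of player $i$'s utility with budget $\beta\ge0$.
This function is bounded and nondecreasing, and it is concave because strategies can be mixed.
It therefore has a supergradient $a_i\ge0$ at $B_i>0$.
For every bid vector $(x_j)$,
\[
\sum_jv_{ij}W_{ij}(x_j)\le f\Big(\sum_jx_j\Big)\le f(B_i)+a_i\Big(\sum_jx_j-B_i\Big).
\]
Taking suprema gives $\sum_j\sigma_{ij}+a_iB_i\le f(B_i)\le U_i+\eps V_i$.

Finally, suppose $\eps=0$ and $a_i=0$.
Then $P_{ij}=\sup_xW_{ij}(x)=1$ for all $j$, so every other player has utility zero.
But any player can obtain positive utility by making a large bid with a small probability.
This is a contradiction.
\end{proof}

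\subsection{Derivation of Lemma \ref{lem:bkv}}
\citet{bkv} prove the following about every equilibrium of the all-pay auction.
Players with $w_i<L$ bid zero.
Some player $\ell$ of largest value randomizes continuously on $[0,L]$ and has payoff $w_\ell-L$, and all others have payoff zero.
Every other active player randomizes continuously on an interval $(h_i,L]$ and puts her remaining mass at zero.
At least one of them has $h_i=0$, and their distribution functions agree wherever their intervals overlap.

Let $p_i=F_i(0)$, and let $t=t(x)$ be the distribution function of a non-leader with $h_i=0$.
Then $F_i=\max\{t,p_i\}$ for all $i\ne\ell$.
The indifference conditions of the leader and of this non-leader are
\[
w_\ell H(t)-x=w_\ell-L,\qquad L\,F_\ell(x)H(t)/t=x .
\]
These are the stated formulas, and letting $x\downarrow0$ gives $\prod_ip_i=b$.

Conversely, in a standard form $F_\ell(x(t))=t(1-b/H(t))/(1-b)$ increases continuously from $0$ to $1$.
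A bid $x=x(t)\in(0,L]$ wins with probability $b+x/w_\ell$ for the leader, and with probability $(x/L)\,t/\max\{t,p_i\}$ for $i\ne\ell$.
A zero bid wins with probability at most $b$ for the leader, and never for the others.
Hence every player uses only optimal bids.

\subsection{Proof of Lemma \ref{lem:means}}
\begin{proof}
(a) Player $i\ne\ell$ can draw $t$ uniformly from $[0,1]$, and bid $x(t)$ if $t>p_i$ and zero otherwise.
This gives the formula.
Since $b<1$, we have $p<1$, so some non-leader is active, as is the leader.

(b) A non-leader with $p_i=p$ has the largest mean among the non-leaders, and her distribution function at $x(t)$ is $t$.
The leader's is $t(1-b/H(t))/(1-b)$.
For $p<t<1$, this equals $t$ if $b=0$ and is less than $t$ if $b>0$.

(c) For a non-leader with $p_i=p$, the highest opposing bid is uniform on $[0,L]$, so $\sum_ie_i\ge L/2$.
The winning probabilities are $b+e_\ell/w_\ell$ for the leader and $e_i/L$ for $i\ne\ell$.
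They sum to one, which gives the identity.

(d) Here $p=b$ and $H(t)=t$.
By (a), the non-leader has mean $L^2/(2w_\ell)$, and by (c), the leader has mean $L/2$.
\end{proof}

\section{Proofs for Section \ref{sec:exist}}\label{app:exist}
\subsection{Proof of Lemma \ref{lem:grid}}
\begin{proof}
We may assume $\eps\le1$.
Put $\delta=\eps/6$, $x_0=\delta\min_iB_i/m$ and $\bar x=\max_iB_i/\delta$.
The grid consists of $0$ and the numbers $x_0(1+\delta)^h$, $h=0,1,\dots$, up to the first one that is at least $\bar x$.
Its size is polynomial in $1/\eps$ and the input length.

Take any strategy of player $i$.
First replace bids above $\bar x$ by zero.
By Markov's inequality, this loses at most $\delta V_i$.
Next round every bid up to the grid.
Since $W_{ij}$ is nondecreasing, this loses nothing, and the total mean is at most $(1+\delta)B_i+mx_0\le(1+2\delta)B_i$.
Finally, use the result with probability $1/(1+2\delta)$ and bid zero otherwise.
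This restores feasibility and loses at most $2\delta V_i$.
Thus every deviation is matched within $\eps V_i/2$ by a grid strategy, and it suffices to find an $\eps/2$-equilibrium of the grid game.

The grid strategies of player $i$ form a polytope $\mathcal K_i$ of probability vectors $\mu_i$.
Her normalized utility $U_i/V_i$ is linear in $\mu_i$, with a gradient $g_i(\mu)$ whose entries are $v_{ij}W_{ij}(x)/V_i\in[0,1]$.
Let $\Psi_i(\mu)$ be the Euclidean projection of $\mu_i+g_i(\mu)$ onto $\mathcal K_i$.
For $\nu\in\mathcal K_i$, the projection inequality gives
\[
\langle g_i,\nu-\mu_i\rangle\le\|\Psi_i(\mu)-\mu_i\|\,\big(\operatorname{diam}\mathcal K_i+\|g_i\|\big).
\]
So a fixed point of $\Psi=(\Psi_i)_i$, which exists by Brouwer's theorem, is an equilibrium of the grid game.
An approximate fixed point of suitable inverse-polynomial accuracy is an $\eps/2$-equilibrium.

The map $\Psi$ has a polynomially bounded Lipschitz constant.
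It is computable in polynomial time, because projection is a convex quadratic program and
\[
W_{ij}(x)=\int_0^1\prod_{l\ne i}\big((1-t)F_{lj}(x^-)+tF_{lj}(x)\big)\,dt .
\]
For such self-maps of explicitly given polytopes, finding an approximate fixed point is in PPAD \citep[Proposition~2.2]{ey}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:limit}}
\begin{proof}
Weak convergence gives $e_i\le\bar e_i$.
Put $Q_i(x)=\prod_{l\in S\setminus\{i\}}F_l(x)$, and let $x\ge0$ and $\delta>0$.
By Markov's inequality, all outsiders bid less than $x+\delta$ with probability tending to one.
The portmanteau theorem then gives $\liminf_kW_i^k(x+\delta)\ge Q_i(x)$.
Since $R_i^k\to0$ and $\delta$ is arbitrary,
\begin{equation}\label{eq:Q}
v_iQ_i(x)-a_ix\le v_i\pi_i-a_i\bar e_i\qquad(x\ge0).
\end{equation}
Integrate against $F_i$, and write $q_i=\int Q_i\,dF_i$:
\begin{equation}\label{eq:q}
v_i(q_i-\pi_i)\le a_i(e_i-\bar e_i)\le0 .
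\end{equation}
Let $W_i$ and $P_i$ refer to the limit profile on $S$.
We have $W_i\le Q_i$, so $P_i\le q_i\le\pi_i$.
But $\sum_{i\in S}P_i=1\ge\sum_{i\in S}\pi_i$.
Hence $P_i=q_i=\pi_i$, and \eqref{eq:q} gives $a_ie_i=a_i\bar e_i$.
Now \eqref{eq:Q} yields $v_iW_i(x)-a_ix\le v_iP_i-a_ie_i$ for all $x$, so the regret is zero.
\end{proof}

\subsection{Proof of Lemma \ref{lem:closed}}
\begin{proof}
The means are bounded by the budgets, so the distributions are tight.
The multipliers are bounded by Lemma~\ref{lem:mult}.
Pass to a subsequence along which all distributions, means, winning probabilities and multipliers converge.
Apply Lemma~\ref{lem:limit} to each battlefield with $S=[n]$.
The limit profile is feasible, all its regrets vanish, and
\[
a_i\Big(B_i-\sum_je_{ij}\Big)=\lim_ka_i^k\Big(B_i-\sum_je^k_{ij}\Big)=0 .
\]
By Lemma~\ref{lem:mult}, it is a Nash equilibrium.
If $F^k_{ij}$ is the point mass at zero for infinitely many $k$ in the subsequence, so is its limit.
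\end{proof}

\subsection{Proof of Lemma \ref{lem:tie}}
\begin{proof}
By Lemma~\ref{lem:means}(a), every active pair is an edge of $T$ or consists of a battlefield and its leader.
Along a cycle $i_1,j_1,\dots,i_r,j_r$ of $T$, we have $v_{i_sj_s}/a_{i_s}=v_{i_{s+1}j_s}/a_{i_{s+1}}$ for every $s$.
When we multiply these equations, the multipliers cancel.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse}}
\begin{proof}
\emph{Parts 1 and 2.}
Lemmas~\ref{lem:grid} and~\ref{lem:closed} show that every game has an equilibrium.
For generic valuations, $T$ is a forest on $n+m$ vertices, so Lemma~\ref{lem:tie} proves part~2.
For arbitrary valuations, define
\begin{equation}\label{eq:perturb}
v^\lambda_{ij}=v_{ij}\exp\big(\lambda\,2^{(i-1)m+j}\big).
\end{equation}
This multiplies the ratio of the two sides of \eqref{eq:generic} by $e^{\lambda\xi}$.
Here $\xi$ is a signed sum of distinct powers of two, so $\xi\ne0$.
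Hence $v^\lambda$ is generic for all small $\lambda>0$.

Let $F^\lambda$ be an equilibrium for $v^\lambda$.
Its size is at most $N(n,m)$.
Replacing $v^\lambda$ by $v$ changes each regret by at most $2|v_{ij}^\lambda-v_{ij}|$.
So $F^\lambda$ is an $o(1)$-equilibrium of the original game as $\lambda\downarrow0$, with the same multipliers.
Lemma~\ref{lem:closed} proves part~1.

\emph{Part 3.}
If $n=2$ or $m=1$, every equilibrium has size $nm=N(n,m)$.
Let $n\ge3$ and $m\ge2$, so that $N(n,m)=n+2m-1$.
It suffices to find a game, generic or not, in which every equilibrium has size at least $N(n,m)$.
By Lemma~\ref{lem:closed}, its perturbation \eqref{eq:perturb} then has the same property for all small $\lambda>0$, and part~2 applies to that perturbation.

Consider first the \emph{base game}, with three players, two battlefields, and all budgets and values equal to $1$.
In an equilibrium, the values $w_i=1/a_i$ and the number $L$ are the same on both battlefields.
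If some $w_i>L$, then by Lemma~\ref{lem:means}(b) player $i$ strictly outspends the others on both battlefields.
This is impossible, because the budgets are equal and exhausted.
So $b=0$, and on each battlefield the largest mean is attained at least twice.
Since $e_{i2}=1-e_{i1}$, both the maximum and the minimum of $e_{11},e_{21},e_{31}$ are attained at least twice.
These three numbers are therefore equal, and so are $e_{12},e_{22},e_{32}$.
Each battlefield has an active player, so all six pairs are active.

Now add $n-3$ extra players with budget $\delta$, and $m-2$ extra battlefields.
Extra players value the base battlefields at $1$ and the extra battlefields at $\delta^2$.
Base players value the extra battlefields at $\delta$.
Assume $\delta<\min\{1/(6n),1/m\}$, and let $F$ be any equilibrium.

We claim that the restriction $F'$ of $F$ to the base players and base battlefields is an $O(\sqrt\delta)$-equilibrium of the base game.
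Deleting opponents cannot lower a winning probability, so a base player's utility in $F$ exceeds her utility in $F'$ by at most $m\delta$.
On the other hand, she can imitate any deviation from $F'$ in the large game.
She adds $\sqrt\delta$ to both bids, and uses the result with probability $1/(1+2\sqrt\delta)$.
On each battlefield, all extra players bid below $\sqrt\delta$ with probability at least $1-n\sqrt\delta$, so the imitation loses $O(\sqrt\delta)$.
This proves the claim.
By Lemma~\ref{lem:closed}, once $\delta$ is small enough, all six base pairs are active in every equilibrium $F$.

Next we show that no extra player is active on an extra battlefield $j$.
Base players have $a_i\le V_i/B_i\le3$, so $L_1\ge1/3$ and $L_j\ge\delta/3$.
By Lemma~\ref{lem:means}(b) and (c), the leader on battlefield $1$ spends at least $L_1/(2n)>\delta$, so she is a base player.
Thus an extra player $l$ has $w_{l1}\le L_1\le2\sum_iB_i\le2n$.
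Consequently $w_{lj}=\delta^2w_{l1}\le2n\delta^2<L_j$, and she is inactive on $j$.

Each extra player is therefore active on a base battlefield, and each extra battlefield has at least two active base players.
The size of $F$ is at least $6+(n-3)+2(m-2)=n+2m-1$.
\end{proof}

\section{Proofs for Section \ref{sec:single}}\label{app:single}
\subsection{Proof of Lemma \ref{lem:reduce}}
\begin{proof}
By Lemma~\ref{lem:means}(b), the leader has budget $B_1$, and $b=0$ if and only if $B_1=B_2$.
If $b=0$, all players with budget $B_1$ have distribution function $t$ at $x(t)$.
So in both cases we may take $\ell=1$.
By Lemma~\ref{lem:means}(a),
\[
B_i=\int_{p_i}^1x(t)\,dt\quad(i\ge2),\qquad p=p_2\le p_3\le\dots\le p_n<1 .
\]
The function $s(t)=\int_p^tx$ maps $[p,1]$ increasingly onto $[0,B_2]$, and $s(p_i)=B_2-B_i$.
Hence $\kappa(s(t))$ is the number of $i\ge2$ with $p_i<t$, and $tH'(t)=\kappa(s(t))H(t)$ except at finitely many points.
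Put $u=w_1b=w_1-L$, so that $x+u=w_1H$.
Then
\begin{equation}\label{eq:tx}
\frac{d}{dt}\big(t\,x(t)\big)=x(t)+\kappa(s(t))\,\big(x(t)+u\big).
\end{equation}

\emph{Case $B_1=B_2$.}
Here $u=0$ and $p=0$, so \eqref{eq:tx} integrates to $tx=s+K(s)$.
At $t=1$ this gives $L=B_2+\sum_{i\ge2}B_i=\sum_iB_i$.
Since $ds=x\,dt$, we also have $d\log t/ds=1/(s+K(s))$.
Integrating from $s=B_2-B_i$ to $s=B_2$ gives the formula for $p_i$.

\emph{Case $B_1>B_2$.}
Here $u>0$ and every $p_i$ is positive.
Put $\theta_i=up_i$ and $c=\theta_2$, and define $Y$ from these $\theta_i$ as in Section~\ref{sec:single}.
Since $H(t)/b=\prod_{i\ge2}\max\{1,t/p_i\}$, we have $x(t)=uY(ut)$.
Therefore $L=uY(u)$ and $B_i=\int_{\theta_i}^uY(\theta)\,d\theta$.
Subtracting consecutive equations gives \eqref{eq:rec} with $\theta_{n+1}=u$.
So these $\theta_i$ and $u$ are the ones that \eqref{eq:rec} associates with $c$.

Integrating \eqref{eq:tx} over $[p,1]$ gives
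\[
L=B_2+\sum_{i\ge2}(B_i+u-\theta_i).
\]
Lemma~\ref{lem:means}(c) gives
\[
B_1=L-\Big(1+\frac uL\Big)\sum_{i\ge2}B_i=L-\sum_{i\ge2}\Big(B_i+\frac{B_i}{Y(u)}\Big).
\]
Together these say that $B_1-B_2=\Phi(c)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:mono}}
\begin{proof}
Fix $c>0$.
By \eqref{eq:rec}, the function $s=\int_c^\theta Y$ maps $[c,u]$ increasingly onto $[0,B_2]$ and sends $\theta_i$ to $B_2-B_i$.
Let $\theta(s)$ be its inverse, and put $y(s)=Y(\theta(s))$.
Both functions are continuous, $y(0)=0$, and $y(s)>0$ for $s>0$.
Except at finitely many points,
\[
\theta'=\frac1y,\qquad y'=\frac{\kappa\,(1+y)}{\theta\,y}.
\]
The function $\kappa\ge1$ on $(0,B_2]$ does not depend on $c$.
Integrating gives three identities:
\begin{align}
\theta(s)&=c+\int_0^s\frac{d\sigma}{y},\label{eq:i1}\\
y(s)-\log(1+y(s))&=\int_0^s\frac{\kappa}{\theta}\,d\sigma,\label{eq:i2}\\
\theta(s)\,y(s)^2&=\int_0^s\big(y+2\kappa(1+y)\big)\,d\sigma.\label{eq:i3}
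\end{align}
By \eqref{eq:i1}, $u-\theta_i=\int_{B_2-B_i}^{B_2}ds/y$.
Summing over $i$ and applying Tonelli's theorem,
\begin{equation}\label{eq:phi}
\Phi(c)=\int_0^{B_2}\kappa(s)\Big(\frac1{y(s)}-\frac1{y(B_2)}\Big)ds
=\int_0^{B_2}K\,\frac{y'}{y^2}\,ds
=\int_0^{B_2}\frac{K\kappa}{\theta y^2}\Big(1+\frac1y\Big)ds>0 .
\end{equation}

Now let $\tilde c>c$, with corresponding functions $\tilde\theta$ and $\tilde y$.
Suppose that $\theta$ and $\tilde\theta$ meet, and let $s_0>0$ be the first point at which they do.
The left side of \eqref{eq:i2} is strictly increasing in $y$, so $\tilde y<y$ on $(0,s_0]$.
Then \eqref{eq:i1} gives $\tilde\theta(s_0)-\theta(s_0)\ge\tilde c-c>0$, a contradiction.
Hence $\tilde\theta>\theta$ on $[0,B_2]$.
By \eqref{eq:i2}, $\tilde y<y$ on $(0,B_2]$, and by \eqref{eq:i3}, also $\tilde\theta\tilde y^2<\theta y^2$ there.
So the last integrand in \eqref{eq:phi} is strictly larger for $\tilde c$ than for $c$.
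\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}
\begin{proof}
An equilibrium exists by Theorem~\ref{thm:sparse}.
Lemmas~\ref{lem:reduce} and~\ref{lem:mono} determine $L$ and all $p_i$, so it is unique.
Applying existence and Lemma~\ref{lem:reduce} to every $B_1>B_2$ shows that $\Phi$ takes every positive value.
\end{proof}

\section{Proofs for Section \ref{sec:comp}}\label{app:comp}
\subsection{Proof of Theorem \ref{thm:fixed}}
\begin{proof}
Consider the equilibria $F^\lambda$ of the perturbed games \eqref{eq:perturb}, for small $\lambda>0$.
The tie graph is a forest in which each battlefield has degree at least one.
So the set $J$ of battlefields of degree at least two has at most $n-1$ elements.
On a battlefield $j\notin J$, the two largest values $w_{ij}$ are distinct and exceed all the others.
Their holders, the leader $\ell_j$ and the runner-up $i_j$, are the only active players.

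There are only polynomially many possibilities for $J$ and $(\ell_j,i_j)_{j\notin J}$.
To see this, fix players $i\ne l$ and sort the battlefields by decreasing $v^\lambda_{ij}/v^\lambda_{lj}$.
For small $\lambda$, this is the order by $v_{ij}/v_{lj}$, with ties broken by increasing $j$ if $i<l$ and by decreasing $j$ if $i>l$.
The set $\{j:w_{ij}>w_{lj}\}$ is an initial segment of this order.
These segments and $J$ determine all pairs $(\ell_j,i_j)$.
We can thus list at most $(m+1)^{n^2+n}$ \emph{patterns}, one of which occurs along a sequence $\lambda\downarrow0$.
By Lemma~\ref{lem:closed}, the original game has an equilibrium in which, for each $j\notin J$, only $\ell_j$ and $i_j$ are active and
\begin{equation}\label{eq:order}
w_{\ell_jj}\ge w_{i_jj}\ge w_{lj}\qquad(l\ne\ell_j,i_j).
\end{equation}

For each pattern, enumerate the leader and the order of the numbers $p_{ij}$ on each battlefield $j\in J$.
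The unknowns are $\alpha_i=1/a_i>0$ for all $i$, and $L_j$ and $p_{ij}$ for $j\in J$.
There are $O(n^2)$ of them.
Impose \eqref{eq:order} for $j\notin J$, the conditions of Lemma~\ref{lem:bkv} for $j\in J$, and the budget equations $\sum_je_{ij}=B_i$.
The means are given by Lemma~\ref{lem:means}(d) for $j\notin J$, and by Lemma~\ref{lem:means}(a) and (c) for $j\in J$.
Their only nonconstant denominators are the $\alpha_i$ and the $L_j$ with $j\in J$.
After clearing them, we have a Boolean combination of polynomially many polynomial conditions of degree $O(n)$.

For a fixed number of variables, one can decide in polynomial time whether such a system has a real solution, and if so find a real algebraic one \citep{basu}.
At least one of our systems has a solution.
By Lemmas~\ref{lem:mult} and~\ref{lem:bkv}, every solution is an equilibrium.
\end{proof}

\subsection{Proof of Lemma \ref{lem:waste}}
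\begin{proof}
In this game $V_i+1\le3M$ and $B_i\le M$, so each regret is at most $\eps V_i\le0.03$.
Give each player $i$ a \emph{home} battlefield $h(i)$: the anchor of $z$ for $r_z$ and $r_z'$, and the ceiling of $z$ for $z$.
Fix $i$, put $j=h(i)$, and let $i'$ be the other owner of $j$.

We first show that $P_{ij}\le0.99$.
Suppose not.
By Markov's inequality, player $i$ wins with a bid below $4B_i$ with probability at least $0.74$.
On that event, all players other than $i'$ bid below $4B_i$.
Thus $W_{i'j}(4B_i)\ge0.74$, while $P_{i'j}\le0.01$.
The bound on $R_{i'j}$ gives
\[
0.73\,v_{i'j}\le4a_{i'}B_i+0.03 .
\]
If $j$ is an anchor, then $v_{i'j}=2M$, and Lemma~\ref{lem:mult} gives
\[
a_{i'}B_i=a_{i'}B_{i'}\le U_{i'}+0.03\le0.02M+20202<0.05M .
\]
If $j$ is a ceiling, then $v_{i'j}=2\cdot10^4$, $a_{i'}\le3$ and $B_i\le107$.
Both cases contradict the preceding inequality.

The opponents of $i$ have total mean at most $M+\omega_j$ on $j$.
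So the bid $x=200(M+\omega_j)$ wins with probability at least $0.995$.
The bound on $R_{ij}$ now gives $a_ix\ge0.005\,v_{ij}-0.03\ge0.07$, because $v_{ij}\ge20$.
Hence $a_i>0$ and
\begin{equation}\label{eq:alower}
1/a_i\le3000\,(M+\omega_{h(i)}).
\end{equation}

Let $\rho_i$ be the total mean bid of player $i$ on battlefields she does not own.
Her values for these add up to at most $1/n\le\eps$.
On every battlefield $j'$ we have $R_{ij'}\ge a_ie_{ij'}-v_{ij'}$.
So \eqref{eq:mult} gives $a_i\rho_i\le\eps(V_i+1)\le3M\eps$, and therefore
\begin{equation}\label{eq:rho}
\rho_i\le9000M\eps\,(M+\omega_{h(i)}).
\end{equation}
Put $\Omega=\sum_j\omega_j=\sum_i\rho_i$.
Each battlefield is the home of at most two players, so $\Omega\le9000M\eps\,(nM+2\Omega)$.
Since $18000M\eps\le1/2$, we obtain $\Omega\le18000M^2\eps n$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:local}}
\begin{proof}
Suppose that no $\eta$ works.
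Then there is a sequence of games, $\eps_k$-equilibria, multipliers and incorrect nodes, in which $\eps_k$ and the specified wastes tend to zero.
Degrees are bounded.
Passing to a subsequence, we may identify the incorrect nodes with one node $z$, and assume that the network within distance two of $z$, with its thresholds, is always the same.
We may also assume that the same one of the two implications fails at $z$.

Call the players of the nodes within distance two of $z$ \emph{local}.
By Lemma~\ref{lem:mult} and \eqref{eq:alower}, their multipliers are bounded above and bounded away from zero.
By \eqref{eq:mult} and \eqref{eq:rho}, their unspent budgets and their bids on battlefields they do not own tend to zero in mean.
Pass to a further subsequence along which their multipliers converge, as do their distributions, means and winning probabilities on battlefields with two local owners.
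Write $\alpha_i\in(0,\infty)$ for the limit of $1/a_i^k$.

Apply Lemma~\ref{lem:limit} to each battlefield with two local owners, taking $S$ to be the owners.
The limit is an equilibrium of the two-player all-pay auction with values $\alpha_iv_{ij}$.
Since the limiting multipliers are positive, the means converge to those in Lemma~\ref{lem:means}(d).
The limiting means of a local player add up to at most her budget.
They add up to exactly her budget if all the battlefields she owns have two local owners.

\emph{Anchors.}
Let $y$ be a node within distance two of $z$.
In the limit, $r_y'$ spends exactly $M$ on the anchor.
Player $r_y$ spends less than $M$ there, because she spends a positive amount on the floor.
So $r_y'$ is the leader and spends half of her opponent's value, which is $M\alpha_{r_y}$.
Thus $\alpha_{r_y}=1$.
By Lemma~\ref{lem:means}(d), player $y$ spends
\[
100\min\{1,\alpha_y^2\}\ \text{ on her floor},\qquad\min\{10^4,\ \alpha_y^2/100\}\ \text{ on her ceiling}.
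\]
Her budget is at most $107$, so $\alpha_y\le30$.

\emph{Lower bounds.}
Let $y$ be within distance one of $z$, so that her limiting means exhaust her budget.
On each incoming wire she spends at most $30$, and on each outgoing wire at most $\alpha_y$.
If $\alpha_y\le1/2$, her total would be at most $25+1+60+1<105$.
Hence $\alpha_y>1/2$.

\emph{The node $z$.}
On a wire from $y$ to $z$, the values satisfy $M\alpha_z>2\alpha_y$, so player $z$ spends exactly $\alpha_y$.
On a wire from $z$ to $y$, she spends at most $2\alpha_z^2/(M\alpha_y)\le0.0036$.
Her budget equation is therefore
\[
100\min\{1,\alpha_z^2\}+\frac{\alpha_z^2}{100}+I_z+\varphi=100+\tau_z,\qquad0\le\varphi\le0.01 .
\]
If $I_z\ge\tau_z+1$, this forces $\alpha_z<1$.
If $I_z\le\tau_z-1$, it forces $\alpha_z^2\ge99$, so $\alpha_z>9$.
But $z$ is incorrect along the sequence.
In the limit, this means that either $I_z\ge\tau_z+1$ and $\alpha_z\ge2$, or $I_z\le\tau_z-1$ and $\alpha_z\le8$.
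Both are impossible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ppad}}
\begin{proof}
Membership follows from Lemma~\ref{lem:grid}.
For hardness, build the game from a circuit with $g$ gates.
It has $n\le12g$ players and is constructed in polynomial time.

Given a finitely supported $\eps$-equilibrium, we can compute multipliers in polynomial time.
Indeed, $\sigma_{ij}$ is the maximum of $v_{ij}\prod_{l\ne i}F_{lj}(x)-a_ix$, where $x$ ranges over zero and the opponents' support points.
So minimizing the left side of \eqref{eq:dual} over $a_i\ge0$ is a linear program, and any minimizer is a multiplier.
The same computation verifies whether a profile is an $\eps$-equilibrium.

Suppose $1/n\le\eps\le\eta$.
By Lemma~\ref{lem:waste}, at most $C_0\eps n/\eta$ battlefields have waste above $\eta$.
Each of them affects the hypothesis of Lemma~\ref{lem:local} for a bounded number of nodes.
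Each incorrect node spoils at most one gate.
Hence there is an absolute constant $C$ such that the decoded assignment violates at most $C\eps g$ gates.
Taking $C\ge1/\eta$ makes this true for every $\eps\ge1/n$, since an arbitrary assignment suffices when $\eps>\eta$.

For the first assertion, we may assume $\gamma\le1$.
Given a circuit with $g_0$ gates, apply the construction to $q$ disjoint copies of it, where $q$ is polynomial in $g_0$ and $q^\gamma>Cg_0$.
Then $n\ge q$, so an $n^{-\gamma}$-equilibrium violates at most $Cn^{-\gamma}qg_0<q$ gates.
Some copy has all its gates satisfied, and this solves the original instance.

For the second assertion, let $\delta$ be the constant in the \textsc{Pure-Circuit} form of the conjecture, and fix a rational $\eps\in(0,\delta/C]$.
Circuits for which $n<1/\eps$ have bounded size and can be solved by exhaustive search.
For all others, an $\eps$-equilibrium yields an assignment that satisfies at least a $1-\delta$ fraction of the gates.
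\end{proof}

\end{document}
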